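# A short proof of Qiu's inequalities for Hausdorff and packing measures of Cantor sets with overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset[0,1]$ be a self-similar set of dimension $s$ satisfying the generalized finite type condition with an irreducible incidence matrix. Qiu proved that $\mathcal H^s(K\cap J)\le |J|^s$ for every interval $J\subset[0,1]$, and that $\mathcal P^s(K\cap J)\ge |J|^s$ if $J$ is also centred in $K$. We derive both inequalities from the definitions of the two measures and Moran's formula. Earlier proofs tile almost all of $K$ by small copies of itself. We need only finitely many copies carrying a fixed fraction of $K$, and the hypothesis supplies these directly.

## 1. Introduction

### Setting

We follow [Q, §2], which is based on [LN]. Write $|E|$ for the diameter of $E$, $B(x,r)$ for an open ball, and $\rho_T>0$ for the ratio of a similarity $T$.

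Let $S_1,\dots,S_m$ be contracting similarities of $\mathbb R$, of either orientation, mapping $O=(0,1)$ into itself. Let $K$ be their attractor and $s=\dim_H K$. For a word $w$, let $S_w$ be the corresponding composition.

Fix a sequence of nested index sets $\mathcal M_0,\mathcal M_1,\dots$. These are finite sets of words, and $\mathcal M_0$ consists of the empty word. Every infinite word has exactly one prefix in each $\mathcal M_k$, each set refines the previous one, and the minimal word length tends to infinity. Let $V_k=\{S_w:w\in\mathcal M_k\}$, with equal maps counted once. Then $K=\bigcup_{S\in V_k}SK$.

An *island* of generation $k$ is the closure $I$ of a component of $\bigcup_{S\in V_k}SO$. Put $V(I)=\{S\in V_k:SO\subset I\}$. The *children* of $I$ are the islands of generation $k+1$ inside it. The *root* is the island $[0,1]$ of generation $0$.

Two islands $I,I'$ have the same *type* if there is a similarity $\tau$ of $I$ onto $I'$ such that $V(I')=\tau\circ V(I)$ and $\tau$ matches their descendants, generation by generation. The *generalized finite type condition* (GFTC) says that there are finitely many types, say $q$.

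The $(i,j)$ entry of the *weighted incidence matrix* is $\sum(|I'|/|I|)^s$, where $I$ is any island of type $i$ and $I'$ runs over its children of type $j$. So the matrix is irreducible exactly when every island has descendants of every type within $q$ generations.

**Theorem 1** ([Q, Theorems 1.1 and 1.2]). *Assume the GFTC with an irreducible weighted incidence matrix. Then*

*(a) $\mathcal H^s(K\cap J)\le |J|^s$ for every interval $J\subset[0,1]$;*

*(b) $\mathcal P^s(K\cap J)\ge |J|^s$ for every interval $J\subset[0,1]$ centred in $K$.*

**Corollary 2** ([Q, Corollaries 1.3 and 1.4]). *Under the same assumptions, $\mathcal H^s|_K$ and $\mathcal P^s|_K$ normalize to the same probability measure $\lambda$, and*
$$
\frac1{\mathcal H^s(K)}=\sup_{J}\frac{\lambda(J)}{|J|^s},\qquad
\frac1{\mathcal P^s(K)}=\inf_{J\text{ centred in }K}\frac{\lambda(J)}{|J|^s},
$$
*where $J$ ranges over nondegenerate subintervals of $[0,1]$.*

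### Known proofs

Under the open set condition, results of this kind are due to Marion, Ayer and Strichartz [AS], Feng [Fe], Morán [Mo] and Olsen [O].

With overlaps, the only proof of (b) that I know is Qiu's. It has four stages:

1. Construct a measure on $K$ from a Perron eigenvector, and obtain the spectral formula for $s$.
2. Split $K$ into a graph-directed set and the limit set of an infinite iterated function system.
3. Show that the first part has smaller dimension, by a strict inequality between spectral radii. The infinite system then tiles almost all of $K$.
4. Run Olsen's exchange argument on this tiling. Finish with the Feng–Hua–Wen theorem [FHW], that packing measure and premeasure agree on compact sets of finite premeasure.

Part (a) is now known for all self-similar sets, by Farkas [Fa] and Farkas–Fraser [FF]. The proof in [FF] also tiles almost all of the set, using an exhaustion lemma based on the Vitali covering theorem. The packing results of [FF] require strong separation. Liu [L] recently used such a tiling, with no separation assumption, for a modified packing measure that is comparable to $\mathcal P^s$ up to constants.

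### What is new

We give a proof with no tiling. Stages 1–3 are replaced by choosing one descendant of each island (Lemma 3) and by an elementary count (Lemma 4). Part (b) is then proved directly from the definition of packing measure. We use no Perron–Frobenius theory, no infinite or graph-directed systems, no Vitali theorem, no density theorem, and not [FHW]. No result of [Q] or [LN] is assumed.

The idea of copying a hypothetical bad interval to improve a cover or a packing is Olsen's [O]. Angelevska, Käenmäki and Troscheit [AKT, Theorem 2.1] used a finite family of copies, rather than a tiling, to bound Hausdorff measure up to a large constant. Here a finite family gives the sharp constant, and does so for packing measure too.

Section 2 is the complete proof of Theorem 1, and Section 3 proves Corollary 2. Section 4 shows that the same argument gives a sharp packing inequality in $\mathbb R^d$ under the weak separation condition, which I have not seen stated elsewhere. The algorithms of [Q, §4] are applications of Corollary 2 under further hypotheses, and we do not revisit them.

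### Standard facts

Let $\mathcal H^s_\delta(E)$ be the infimum of $\sum|U_i|^s$ over countable covers of $E$ by sets of diameter at most $\delta$. Let $P_\delta(E)$ be the supremum of $\sum|B_i|^s$ over *$\delta$-packings* of $E$, that is, families of disjoint open balls of radius at most $\delta$ centred in $E$. Then
$$
\mathcal H^s=\sup_{\delta>0}\mathcal H^s_\delta,\qquad P=\inf_{\delta>0}P_\delta,\qquad
\mathcal P^s(E)=\inf\Big\{\sum_{j}P(E_j):E\subset\bigcup_{j\ge1}E_j\Big\}.
$$
Both $\mathcal H^s$ and $\mathcal P^s$ are Borel measures, and a similarity $T$ scales them by $\rho_T^s$. The premeasure $P$ is monotone, finitely subadditive and unchanged by taking closures; see [Ma, Chapters 4–5]. Also $\mathcal H^s\le 2^s\mathcal P^s$, because doubling the balls of a maximal packing by equal balls gives a cover.

We use the two halves of Moran's formula. Let $T_1,\dots,T_n$ be contracting similarities.

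**(M1)** *If $K\subset\bigcup T_iK$, then $\sum\rho_{T_i}^s\ge1$.* Otherwise $\sum\rho_{T_i}^t<1$ for some $t<s$, and iterating the cover gives $\mathcal H^t(K)=0$.

**(M2)** *If the $T_iK$ are disjoint subsets of $K$, then $\sum\rho_{T_i}^s\le1$.* Indeed, the attractor of $\{T_i\}$ has disjoint pieces, so its dimension $t$ solves $\sum\rho_{T_i}^t=1$ [F, Theorem 9.3]. It lies in $K$, so $t\le s$.

We exclude the trivial case where $K$ is a point. Then $K$ contains two disjoint copies of itself, so $s>0$ and points have measure zero. Write
$$\mu=\mathcal H^s|_K,\qquad \nu=\mathcal P^s|_K .$$

## 2. Proof of Theorem 1

As there are finitely many types, there are constants $M$ and $0<b<1$ such that every island $I$ has $\#V(I)\le M$, and each of its children has length at least $b|I|$. An island of generation $k$ has length at most $M\max_{S\in V_k}\rho_S$, which tends to $0$.

If $I$ has generation $k$ and $S\in V_k\setminus V(I)$, then $S[0,1]$ misses the interior $I^\circ$. Hence
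$$
K\cap I^\circ=I^\circ\cap\bigcup_{S\in V(I)}SK. \tag{1}
$$

**Lemma 3.** *There is $\kappa>0$ such that for every $\delta\in(0,1)$ there is a finite family $\mathcal T_\delta$ of similarities of ratio at most $\delta$, with disjoint images $TO$, satisfying*
$$
K\cap TO=T(K\cap O)\quad(T\in\mathcal T_\delta),\qquad\qquad\sum_{T\in\mathcal T_\delta}\rho_T^s\ge\kappa .
$$

*Proof.* Take a generation $k$ whose islands have length at most $\delta$. In each such island $I$, choose one descendant of the root's type, at most $q$ generations down. Like the root, this descendant has a single map, say $T_I$, so it equals $T_I[0,1]$. Thus $b^q|I|\le\rho_{T_I}\le\delta$, the intervals $T_IO$ are disjoint, and (1) gives $K\cap T_IO=T_I(K\cap O)$. By (M1),
$$
\sum_I\rho_{T_I}^s\ \ge\ b^{qs}\sum_I|I|^s\ \ge\ \frac{b^{qs}}M\sum_{S\in V_k}\rho_S^s\ \ge\ \frac{b^{qs}}M=:\kappa.\qquad\square
$$

In particular, for $T\in\mathcal T_\delta$ and Borel $A\subset O$,
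$$
\mu(TA)=\rho_T^s\,\mu(A),\qquad \nu(TA)=\rho_T^s\,\nu(A). \tag{2}
$$

The next lemma is known. We include a proof in the style of Falconer's implicit theorems [F2].

**Lemma 4.** *The measures $\mu$ and $\nu$ are finite, and are positive on every ball centred in $K$.*

*Proof.* Let $\rho_*=\min_j\rho_{S_j}$. Given $x\in K$ and $0<r\le1$, stop an address of $x$ at the first prefix $w$ with ratio less than $r$. Then
$$
S_wK\subset B(x,r),\qquad \rho_*r\le\rho_{S_w}<r. \tag{3}
$$
By (3) and (M2), the radii of any $1$-packing of $K$ satisfy $\sum(\rho_*r_i)^s\le1$. So $\mathcal P^s(K)\le(2/\rho_*)^s$, and both measures are finite.

By (3) and $\mathcal H^s\le2^s\mathcal P^s$, it remains to show that $\mathcal H^s(K)>0$. Let $U$ be an open interval with $0<|U|<1$. Consider the islands that meet $U$ and are the first in their line of descent to have length at most $|U|$. They have disjoint interiors and length at least $b|U|$, so there are at most $3/b$ of them. Following the address of a point of $K\cap U$ leads to one of these islands $I$, and places the point in $SK$ for some $S\in V(I)$.

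Thus $K\cap U$ is covered by at most $3M/b$ copies of $K$ of ratio at most $|U|$. By (M1), every finite cover of $K$ by such intervals $U_j$ has $(3M/b)\sum|U_j|^s\ge1$. Since $K$ is compact, $\mathcal H^s(K)\ge b/(3M)$. $\square$

Endpoints carry no mass, so in both parts of the theorem we may take $J$ to be a nonempty open subinterval of $O$.

**Proof of (a).** Suppose that $\gamma:=\mu(J)-|J|^s>0$. Cover $K$ by the disjoint intervals $TJ$, $T\in\mathcal T_\delta$, together with a $\delta$-cover of what remains. By (2),
$$
\mathcal H^s_\delta(K)\ \le\ \sum_T|TJ|^s+\mu\Big(K\setminus\bigcup_TTJ\Big)
\ =\ \mu(K)-\gamma\sum_T\rho_T^s\ \le\ \mathcal H^s(K)-\gamma\kappa .
$$
Letting $\delta\to0$ gives a contradiction. $\square$

**Proof of (b).** Let $J=B(x,R)$ with $x\in K$, and suppose that $\nu(J)<(2R)^s$. Choose $0<r<R$ with $\gamma:=(2r)^s-\nu(J)>0$. Put $D=B(x,R-r)$, so that $\nu(D)>0$ by Lemma 4.

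Let $\varepsilon>0$. By the definition of $\mathcal P^s$, we can write $K=\bigcup_jE_j$ with $E_j$ closed and $\sum_jP(E_j)<\nu(K)+\varepsilon$. For large $n$ and then small $\delta$, the compact set $E=E_1\cup\dots\cup E_n$ satisfies
$$
\nu(K\setminus E)<\varepsilon,\qquad P_\delta(E)<\nu(E)+\varepsilon. \tag{4}
$$
Call $T\in\mathcal T_\delta$ *good* if $TD$ meets $E$, and *bad* otherwise. The bad sets $TD$ are disjoint and miss $E$, so (2) and (4) give
$$
\nu(D)\sum_{T\text{ bad}}\rho_T^s<\varepsilon. \tag{5}
$$

For each good $T$, take a ball of radius $\rho_Tr$ centred at a point of $E\cap TD$. Its closure lies in $TJ$. These finitely many balls are therefore disjoint, and are at positive distance from the compact set $F=E\setminus\bigcup_{T\text{ good}}TJ$. Adding any sufficiently fine packing of $F$ gives a $\delta$-packing of $E$. Since $P(F)\ge\nu(F)$, (2) yields
$$
P_\delta(E)\ \ge\ \sum_{T\text{ good}}(2r\rho_T)^s+\nu(F)\ \ge\ \nu(E)+\gamma\sum_{T\text{ good}}\rho_T^s. \tag{6}
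$$
By (4), (5) and (6),
$$
\kappa\ \le\ \sum_{T\in\mathcal T_\delta}\rho_T^s\ <\ \frac{\varepsilon}{\nu(D)}+\frac\varepsilon\gamma .
$$
None of $\kappa,\nu(D),\gamma$ depends on $\varepsilon$, so this is false for small $\varepsilon$. $\square$

## 3. Proof of Corollary 2

*Proportionality.* By (1), the sets $K\cap I^\circ$ for islands of one type are similar. So $f(I)=\nu(I)/\mu(I)$ depends only on the type of $I$. By additivity, $f(I)$ is an average, with positive weights, of the values of $f$ on the children of $I$.

If $f$ is maximal at $I$, it is therefore maximal at every descendant of $I$. Every type occurs among these, so $f$ is constant. The islands of one generation partition $K$ up to finitely many points, and their lengths tend uniformly to zero. Hence $\nu$ is a constant multiple of $\mu$.

It remains to show that $t=\sup\mu(J)/|J|^s$ and $u=\inf\nu(J)/|J|^s$, taken over the intervals in the statement, both equal $1$. Theorem 1 gives $t\le1\le u$.

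*The supremum.* Every cover of $K$ by intervals $J_i\subset[0,1]$ has $\mu(K)\le t\sum|J_i|^s$. Thus $\mu(K)\le t\,\mathcal H^s(K)$, and $t\ge1$.

*The infimum.* If $F\subset K\cap O$ is compact, every sufficiently fine packing of $F$ lies in $O$. Thus $u\,\nu(F)\le u\,P(F)\le\nu(K)$. Letting $F$ increase to $K\cap O$ gives $u\le1$. $\square$

The number $\lambda(I)/|I|^s$ also depends only on the type of $I$. Additivity says that these numbers form a positive eigenvector of the incidence matrix, with eigenvalue $1$. This recovers the description of $\lambda$ used for the computations in [Q].

## 4. The same proof in $\mathbb R^d$

This section is not needed for Theorem 1. Let $K\subset\mathbb R^d$ be the attractor of any finite system of contracting similarities, scaled so that $|K|=1$, and let $s=\dim_HK$.

For $0<r\le\frac12$, let $\Lambda_r$ be the set of words of ratio at most $r$ whose proper prefixes all have ratio greater than $r$. For $x\in K$, put
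$$
N(x,r)=\#\{S_w: w\in\Lambda_r,\ S_wK\cap B(x,r)\ne\emptyset\}.
$$
The *weak separation condition* says that $N$ is bounded.

**Theorem 5.** *(a) ([Fa], [FF]) Every Borel set $A\subset K$ satisfies $\mathcal H^s(A)\le|A|^s$.*

*(b) Assume the weak separation condition, and let $O=B(x_0,r_0)$, where $(x_0,r_0)$ maximizes $N$. Then*
$$
\inf\big\{\mathcal P^s(K\cap B)/|B|^s:\ B\subset O\text{ an open ball centred in }K\big\}=1 .
$$

*Proof.* Formula (3) and the finiteness part of Lemma 4 used no separation hypothesis, and they hold in $\mathbb R^d$.

(a) We may assume $\mathcal H^s(K)>0$. Take a maximal disjoint family of balls $B(x_i,2\delta)$, $1\le i\le n$, centred in $K$. Their doubles cover $K$, so $n(8\delta)^s\ge\frac12\mathcal H^s(K)$ for small $\delta$. By (3), choose $T_i=S_{w_i}$ with $T_iK\subset B(x_i,\delta)$ and $\rho_*\delta\le\rho_{T_i}<\delta$. Then
$$
\sum_i\rho_{T_i}^s\ \ge\ \tfrac12(\rho_*/8)^s\,\mathcal H^s(K)=:\kappa .
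$$
The sets $T_iA$ are disjoint subsets of $K$ with $\mu(T_iA)=\rho_{T_i}^s\mu(A)$. So the proof of Theorem 1(a) applies with $A$ in place of $J$.

(b) For every small open set $U$, the set $K\cap U$ is covered by at most $N(x_0,r_0)$ copies of $K$ of ratio at most $2|U|$. As in Lemma 4, this gives $\mathcal H^s(K)>0$, so $\nu$ is positive on balls centred in $K$. Take the maps $T_i$ from (a). The sets $T_iO\subset B(x_i,2\delta)$ are disjoint.

We now use a maximality device of Feng and Lau [FL]. Let $T$ be one of the $T_i$. If $S$ is counted by $N(x_0,r_0)$, then $T\circ S$ is counted by $N(Tx_0,\rho_Tr_0)$. By maximality, no other map is counted there. Hence $K\cap TO\subset TK$, which gives $K\cap TO=T(K\cap O)$.

So the conclusion of Lemma 3 holds. The proof of Theorem 1(b) and the infimum argument of Section 3 now apply word for word. $\square$

**Remark.** Irreducibility cannot be dropped from Theorem 1(b). Take the middle-third Cantor set with the invariant interval $(-4,5)$, and let $\mathcal M_k$ be the words of length $k$. For $k\ge2$ the islands have $V(I)=\{S_uS_v:|v|=2\}$, one for each word $u$ of length $k-2$. So there are three types, and the GFTC holds. But $J=(-4,4)$ is centred in $K$, and the bound in Lemma 4 gives $\mathcal P^s(K\cap J)\le6^s<|J|^s$. Rescaling $(-4,5)$ to $(0,1)$ gives a counterexample.
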